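\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal{A}_\eps}
\newcommand{\M}{\mathcal{M}_\eps}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\qav}{q_{\rm av}}
\newcommand{\ul}{{\rm ul}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Lemma}[theorem]{Lemma}

\title{Scattering Properties of Highly Oscillatory Potentials\\ with Arbitrary Microstructure}
\author{Claude}
\date{Autonomous unpublished manuscript}

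\begin{document}
\maketitle

\begin{abstract}
We study the transmission coefficient $t^{V_\eps}(k)$ of the one-dimensional Schr\"odinger operator with potential $V_\eps=\qav(x)+q(x,x/\eps)$. Duch\^ene, Vuki\'cevi\'c and Weinstein proved that an effective potential $\qav-\eps^2\Lambda$ reproduces $k/t^{V_\eps}(k)$ up to $\O(\eps^3)$ for bounded $k$, when $q$ is an exponentially localized trigonometric series with separated frequencies. We determine exactly which microstructures have this property. For $q=\phi(x)p(y)$, with no structural assumption on $p$, the estimate holds uniformly in $\phi$ and in translations of $p$ if and only if $p=Z'''$ with $Z$ bounded, and smooth averages of $(Z'')^2$ over windows of length $T$ converge uniformly at rate $1/T$. When $p$ has a uniformly locally square integrable primitive, we find the worst-case error up to constant factors, and show that no other homogenized model has a smaller order of error. The Thue--Morse microstructure satisfies the $\O(\eps^3)$ estimate, while for the Fibonacci microstructure no homogenized model is accurate to $o(\eps^2)$. Our upper bound holds for general $q(x,y)$, for all $k$ in a closed half plane, and for envelopes decaying like $|x|^{-\beta}$ with $\beta>1$. This range of $\beta$ is optimal.
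\end{abstract}

\section{Introduction}

We consider the scattering problem
\begin{equation}\label{schrod}
-f''+Vf=k^2f,\qquad
f\sim\begin{cases}e^{ikx}+r^V(k)e^{-ikx},&x\to-\infty,\\ t^V(k)e^{ikx},&x\to+\infty,\end{cases}
\end{equation}
for a real, localized potential with two scales, $V_\eps(x)=\qav(x)+q(x,x/\eps)$. The oscillations act at order $\eps^2$ as a shallow potential well. When $\qav\equiv0$, this well governs scattering at low energy and creates a bound state.

The main theorem of Duch\^ene, Vuki\'cevi\'c and Weinstein \cite[Theorem 3.3]{DVW} makes this precise. It concerns
\begin{equation}\label{DVWhyp}
q(x,y)=\sum_{j\ne0}q_j(x)e^{2\pi i\lambda_jy},\qquad \inf_j|\lambda_j|>0,\qquad \inf_{j\neq l}|\lambda_j-\lambda_l|>0 .
\end{equation}
The $q_j$ are summable in an exponentially weighted $W^{3,\infty}$ norm, and $\qav$, $\qav'$ decay exponentially. The conclusion is that
\begin{equation}\label{DVWest}
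\frac{k}{t^{V_\eps}(k)}-\frac{k}{t^{\qav-\eps^2\Lambda}(k)}=\O(\eps^3),\qquad
\Lambda=\sum_{j\neq 0}\frac{|q_j|^2}{(2\pi\lambda_j)^2},
\end{equation}
on compact subsets of a complex strip which avoid the poles of $t^{\qav}$. These hypotheses exclude quasi-periodic profiles with a dense set of frequencies, as well as aperiodic layered media.

\smallskip
\noindent{\it Question: For which microstructures is the effective potential valid, and what is the true size of the error?}
\smallskip

The answer involves no Fourier series. It is expressed through the average over a window of macroscopic length,
\begin{equation}\label{Adef}
\A g(y)=\int_0^\infty e^{-s}g(y+s/\eps)\,ds,\qquad \M=\A^3 .
\end{equation}
Let $q(x,y)=\phi(x)p(y+y_0)$. We call $\phi$ the envelope, $p$ the microstructure and $y_0$ the shift. Suppose only that $p=P'\ne0$ with $P$ real and locally square integrable. Theorem~\ref{thm:iff} shows that the $\O(\eps^3)$ estimate holds with $\Lambda=m\phi^2$, uniformly in the envelope and the shift, \emph{if and only if}
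\begin{equation}\label{criterion}
p=Z'''\ \text{ with } Z\in L^\infty,\qquad\text{and}\qquad \big|\M[(Z'')^2]-m\big|_{L^\infty}=\O(\eps).
\end{equation}
If $P$ is uniformly locally square integrable, then whether or not \eqref{criterion} holds, the worst-case error is bounded above and below by constant multiples of
\[
|\M p|_{L^\infty}+\eps^2\,\big|\M[(P-\M P)^2]-m\big|_{L^\infty}
\]
(Theorem~\ref{thm:exact}). Thus only the local mean of $p$ and the local variance of $P$ matter.

The upper bound, Theorem~\ref{thm:main}, holds for general $q(x,y)$, and contains \eqref{DVWest}. It is new even for periodic $q$: it holds on a whole closed half plane of wave numbers, admits microstructures as singular as Dirac combs, and applies to envelopes $(1+x^2)^{-\beta/2}$ for all $\beta>1$. The version of \eqref{DVWest} with algebraic weights, \cite[Theorem 4.1]{DVW}, requires $\beta>4$ and $k\in[-1,1]$. Our necessity statements concern products $\phi(x)p(y+y_0)$ and uniform estimates. For a general $q(x,y)$ we claim only the upper bound.

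\subsection{Outline of the paper}

Section~\ref{sec:scat} sets up the scattering theory we need. Section~\ref{sec:main} states the main results and applies them to almost periodic potentials, to the bound state at the edge of the continuous spectrum, and to the Thue--Morse and Fibonacci media. Section~\ref{sec:lower} proves the two-sided estimate and the criterion \eqref{criterion}. Section~\ref{sec:sharp} shows that the regularity, the decay and the growth in $k$ are optimal. The upper bound is proved in section~\ref{sec:proof}. Appendix~\ref{sec:app} contains the estimates on Jost solutions.

\subsection{Remarks on related work}

\begin{enumerate}[(1)]
\item For periodic microstructure, the emerging eigenvalue was found by Borisov and Gadyl'shin \cite{BG}, and interface effects were studied in \cite{DW}. For smooth, compactly supported, periodic $q$, Drouot \cite{Dr1} obtained complete expansions of resonances in odd dimensions, and a corrected effective potential which locates simple resonances up to $\O(\eps^4)$. We do not consider such higher order corrections.
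\item In \cite{DVW2} the eigenvalue asymptotics are extended to potentials which need not have two-scale form. The conditions there are sufficient ones, and require the Fourier transform to be $\O(\eps^4)$ on an interval of length $1/\eps$ about the origin.
\item For independent random amplitudes, Drouot \cite{Dr2} exhibited a competition between a low-frequency linear term and the quadratic term which produces the effective potential. The same competition underlies Theorem~\ref{thm:exact}. Borisov \cite{Bo} characterized norm resolvent convergence under arbitrary perturbations of the coefficients by means of local averages. His criterion concerns the leading order, where the well $-\eps^2\Lambda$ is not seen.
\item The quasi-derivative $f'-uf$ is standard for singular potentials \cite{SS,FHMP}. Conjugation by the exponential of an approximate second primitive of the potential is the normal form of Duch\^ene and Raymond \cite{DR}. Comparing the functions $k/t(k)$ by a Wronskian identity follows \cite{DVW}. The use of a perturbation determinant to bound an $H^{-1}$ norm is taken from Killip, Vi\c{s}an and Zhang \cite{KVZ}.
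\item The low-frequency behavior of the Fibonacci and Thue--Morse sequences is known from the study of hyperuniformity \cite{OSST,BaG}. We reprove the little that we use.
\end{enumerate}

\subsection{Notation, norms and function spaces}

Throughout, $0<\eps\le1$. We fix $\alpha\ge0$ and put $\varrho(x)=e^{2\alpha|x|}$ and $\br{x}=1+|x|$. The choice $\alpha=0$ gives purely algebraic weights. We write $a\asymp b$ if $cb\le a\le Cb$ with positive constants independent of $\eps$, and $\osc g=\sup g-\inf g$.

For $\gamma=1,2,\infty$ let $|g|_{L^\gamma_\ul}=\sup_y|g|_{L^\gamma(y,y+1)}$. The average \eqref{Adef} satisfies
\begin{equation}\label{Afacts}
\A=(1-\eps^{-1}\partial_y)^{-1},\qquad \A g'=\eps(\A-1)g,\qquad
|\A g|_{L^\infty}\le\min\big(|g|_{L^\infty},2|g|_{L^1_\ul}\big).
\end{equation}
The second identity defines $\A$ on derivatives of $L^1_\ul$ functions. On functions of $(x,y)$, $\A$ acts in $y$. For such functions we set
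\[
\|h\|_\gamma=\int_\RR\varrho(x)\Big(|h(x,\cdot)|_{L^\gamma_\ul}+\br{x}\sum_{l=1}^3|\partial_x^lh(x,\cdot)|_{L^\gamma_\ul}\Big)dx .
\]
The norm $\|h\|_\gamma^*$ is the same, with the weight $\br x$ on the first term too. For functions of $x$ alone we omit $\gamma$. Integrating from $x$ to infinity, away from the origin, gives the first of the bounds
\begin{equation}\label{norms}
\br{x}\,|\partial_x^lh(x,\cdot)|_{L^\gamma_\ul}\le\|h\|_\gamma\quad(l\le2),\qquad
\|h_1h_2\|_1^*\le C\|h_1\|_2\|h_2\|_2 .
\end{equation}
The second follows from Leibniz's rule, on applying the first to the factor with fewer derivatives.

We write $h^\sharp(x)=h(x,x/\eps)$. This trace exists when $h$ and one of $\partial_xh$, $\partial_yh$ are locally integrable, and it is then the $L^1_{\rm loc}$ limit of the traces of the mollifications of $h$. Hence
\begin{equation}\label{chain}
(h^\sharp)'=(\partial_xh+\eps^{-1}\partial_yh)^\sharp
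\end{equation}
whenever $h$, $\partial_xh$ and $\partial_yh$ all have such traces. For $x$ in a unit interval $I$ one has $|h(x,y)|\le\int_I(|h|+|\partial_xh|)(s,y)\,ds$. Moreover $\int_I|g(x/\eps)|dx\le2|g|_{L^1_\ul}$. Summing over unit intervals gives
\begin{equation}\label{trace}
\int\varrho\,\big(|h^\sharp|+\br{x}|(\partial_xh)^\sharp|\big)\le C\|h\|_1,\qquad
\int\varrho\br{x}|h^\sharp|\le C\|h\|_1^* .
\end{equation}

\section{1d scattering theory for potentials $V=u'+r$}\label{sec:scat}

\noindent{\bf Hypothesis (K):} {\em The wave number satisfies $\Im k\ge-\alpha$.}

\subsection{The Jost solutions of a first order system}

Let $\mu(x)=\min(\br{x},1/|k|)$. We consider the system $Y'=(A+B(x))Y$, where
\[
A=\begin{pmatrix}0&1\\-k^2&0\end{pmatrix},\quad
B=[a,b,c]\equiv\begin{pmatrix}a&b\\c&-a\end{pmatrix},\quad
N(B)\equiv\int\varrho\Big(|a|+\frac{|b|}{\mu}+\mu|c|\Big)dx<\infty .
\]
Its Jost solutions $Y_\pm\sim e^{\pm ikx}(1,\pm ik)^T$, $x\to\pm\infty$, are constructed in Appendix~\ref{sec:app}. The quantity
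\[
D[B]=\tfrac i2\det(Y_+,Y_-)
\]
is independent of $x$. The two lemmas of this section are proved in the appendix.

\begin{Lemma}\label{lem:jost}
\begin{enumerate}[(1)]
\item One has $D[B]=k+\sum_{n\ge1}D_n[B]$, where $D_n$ is a homogeneous polynomial of degree $n$, and
\[
D_1[B]=\frac i2\int(c-k^2b),\qquad |D_n[B]|\le\br{k}\frac{(3N(B))^n}{n!}.
\]
In particular $D$ is entire in $B$, and Lipschitz on bounded sets.
\item Let $\int\varrho\br{x}(|\qav|+|\qav'|)\le M$ and $B_0=[0,0,\qav]$. Let $f_\pm$ be the Jost solutions of $\qav$, and put $F=f_+f_-$ and $G=f_+'f_-'$. If $N(B)\le R$, then
\begin{equation}\label{taylor}
\Big|D[B_0+B]-D[B_0]-\frac i2\int(cF-aF'-bG)\Big|\le C(M,R)\br{k}N(B)^2 .
\end{equation}
\item One has $F''=2G+2(\qav-k^2)F$ and, with $C=C(M)$,
\begin{equation}\label{Fbounds}
\begin{gathered}
|F|\le C\varrho\br{x},\qquad |F'|\le C\varrho,\qquad |G|+|(\qav-k^2)F|\le C\varrho\br{k}^2,\\
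|F'''|\le C\varrho\big(\br{k}^2+\br{x}|\qav'|\big).
\end{gathered}
\end{equation}
\end{enumerate}
\end{Lemma}

\subsection{The transmission coefficient, and changes of gauge}

Let $V=u'+r$ with $\varrho(|u|+\mu|u|^2+\mu|r|)\in L^1$. In the unknown $Y=(f,f'-uf)^T$, equation \eqref{schrod} is the system above with $B=[u,0,r-u^2]$. We define
\begin{equation}\label{tdef}
\frac{k}{t^V(k)}=D[u,0,r-u^2].
\end{equation}
For $u=0$ this is the classical Wronskian formula, so by the next lemma \eqref{tdef} extends the usual definition. At $k=0$ the left side is understood as notation for the right side.

\begin{Lemma}\label{lem:gauge}
The right side of \eqref{tdef} does not depend on the splitting $V=u'+r$. If $w$ is bounded and $\varrho w,\varrho w'\in L^1$, then
\[
D[a,0,c]=D\big[a-w',\ e^{-2w}-1,\ e^{2w}(c-k^2)+k^2\big].
\]
\end{Lemma}

\section{Validity of the effective potential for $k\in\CC$ and arbitrary microstructure}\label{sec:main}

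\noindent{\bf Hypotheses (V):} {\em One has $q=\partial_yQ$, where $\qav(x)$, $Q(x,y)$ and $\Lambda(x)$ are real and}
\[
\int\varrho\br{x}\big(|\qav|+|\qav'|\big)\ +\ \|Q\|_2\ +\ \|\Lambda\|^*\ \le\ M .
\]
In accordance with \eqref{chain}, $q(x,x/\eps)$ means $q_\eps=(\eps Q^\sharp)'-\eps(\partial_xQ)^\sharp$. By \eqref{norms} and \eqref{trace}, definition \eqref{tdef} applies to $V_\eps=\qav+q_\eps$. We put
\[
\Delta_\eps(k)=\frac{k}{t^{V_\eps}(k)}-\frac{k}{t^{\qav-\eps^2\Lambda}(k)} .
\]

\begin{theorem}[Upper bound for the error]\label{thm:main}
Assume Hypotheses {\bf(V)}. There is $C=C(\alpha,M)$ such that, for all $0<\eps\le1$ and all $k$ with $\Im k\ge-\alpha$,
\begin{equation}\label{mainest}
|\Delta_\eps(k)|\le C\,\frac{\br{k}^2}{1+\eps|k|}\ \E(\eps),\qquad
\E(\eps)\equiv\eps^3+\eps\,\|\A^2Q\|_\infty+\eps^2\,\|\M(Q^2)-\Lambda\|^*_\infty .
\end{equation}
\end{theorem}

The last two terms of $\E$ measure how fast $Q$ averages to $0$ and how fast $Q^2$ averages to $\Lambda$. The main step in the proof is the following expansion, which also yields the lower bounds. Both results are proved in section~\ref{sec:proof}.

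\begin{Proposition}\label{prop:key}
Assume Hypotheses {\bf(V)} and {\bf(K)}, and let $|k|\le1/\eps$. With $F$ as in Lemma~\ref{lem:jost} and $\eta=\eps^3+\eps\|\A^2Q\|_\infty$,
\begin{equation}\label{key}
\Big|\Delta_\eps(k)+\frac{i\eps^2}{2}\int(Q^2-\Lambda)^\sharp F\,dx\Big|\le C(\alpha,M)\,\br{k}^2\eta .
\end{equation}
\end{Proposition}

We turn to products. Let $p=P'\neq0$ with $P\in L^2_{\rm loc}$ real, and let $\Phi$ be the set of real $\phi\in C_c^\infty(-1,1)$ with $|\phi'''|_{L^1}\le1$. Fix $\qav$ as in {\bf(V)} and $k$ as in {\bf(K)}. Let $d(\phi,y_0)$ denote $k/t^V(k)$ for $V=\qav+\phi\,p(\cdot/\eps+y_0)$. For $m\in\RR$ define
\begin{align*}
\Err_m(\eps)&=\sup_{\phi\in\Phi}\ \sup_{y_0\in\RR}\Big|d(\phi,y_0)-\frac{k}{t^{\qav-\eps^2m\phi^2}(k)}\Big|,\\
\Err_*(\eps)&=\sup_{\phi\in\Phi}\ \inf_{z\in\CC}\ \sup_{y_0\in\RR}|d(\phi,y_0)-z| .
\end{align*}
The first is the error of the effective potential. The second is the error of the best possible \emph{homogenized model}, by which we mean any approximation that does not depend on the shift $y_0$.

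\begin{theorem}[Exact order of the error]\label{thm:exact}
Let $P\in L^2_\ul$ and $\mathcal V_\eps=\M[(P-\M P)^2]$. For $0<\eps\le1/\br{k}$,
\begin{equation}\label{exact}
\Err_m(\eps)\asymp|\M p|_{L^\infty}+\eps^2|\mathcal V_\eps-m|_{L^\infty},\qquad
\Err_*(\eps)\asymp|\M p|_{L^\infty}+\eps^2\osc\mathcal V_\eps ,
\end{equation}
and $|\M p|_{L^\infty}\ge c\,\eps^3$. The constants depend only on $\alpha$, $P$, $\qav$, $k$ and a bound for $|m|$.
\end{theorem}

So no microstructure has a worst-case error $o(\eps^3)$. Also, $\mathcal V_\eps$ is bounded uniformly in $\eps$, and with $m=\mathcal V_\eps(0)$ the effective potential is as accurate as any homogenized model, up to a constant factor.

\begin{theorem}[Characterization of the admissible microstructures]\label{thm:iff}
Let $p=P'\ne0$ with $P\in L^2_{\rm loc}$ real. Let $m\in\RR$, $\kappa>0$ and $2<\tau\le3$. The following are equivalent.
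\begin{enumerate}[(i)]
\item $\Err_m(\eps)=\O(\eps^\tau)$ as $\eps\to0$, for $\qav\equiv0$ and the single wave number $k=i\kappa$.
\item $P\in L^2_\ul$ and, after adding a suitable constant to $P$,
\[
|\A^2P|_{L^\infty}=\O(\eps^{\tau-1}),\qquad |\M(P^2)-m|_{L^\infty}=\O(\eps^{\tau-2}).
\]
\item $P\in L^2_\ul$ and, for every $\qav$ as in {\bf(V)}, the choice $q=\phi(x)p(y+y_0)$, $\Lambda=m\phi^2$ gives
\[
(1+\eps|k|)\br{k}^{-2}\,\Delta_\eps(k)=\O(\eps^\tau),
\]
uniformly for real $\phi$ with $\|\phi\|$ bounded, $y_0\in\RR$ and $\Im k\ge-\alpha$.
\end{enumerate}
The same holds for $\tau=2$ if each $\O$ is replaced by $o$. For $\tau=3$, statement (ii) is equivalent to \eqref{criterion}.
\end{theorem}

Theorems~\ref{thm:exact} and~\ref{thm:iff} are proved in section~\ref{sec:lower}. The rest of this section is devoted to applications.

\subsection{Results for periodic and almost periodic potentials}

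\begin{Corollary}\label{cor:ap}
\begin{enumerate}[(1)]
\item Let $Q$ be $1$-periodic with mean zero in $y$, with $\|Q\|_2<\infty$, and let $\Lambda=\int_0^1Q^2dy$. Then $\E(\eps)=\O(\eps^3)$.
\item Let $q=\sum q_j(x)e^{2\pi i\lambda_jy}$ be real, with arbitrary distinct non-zero frequencies, and let $\Lambda$ be as in \eqref{DVWest}. Assume that $b_j=\|q_j\|/|\lambda_j|$ is summable. If $\sum b_j/|\lambda_j|<\infty$, then $\E(\eps)=o(\eps^2)$. If
\begin{equation}\label{freq}
\sum_j\frac{b_j}{\lambda_j^2}<\infty\qquad\text{and}\qquad
\Omega(s)\equiv\sum_{0<|\lambda_j-\lambda_l|\le s}b_jb_l=\O(s),
\end{equation}
then $\E(\eps)=\O(\eps^3)$.
\item Let $P=\sum b_je^{2\pi i\lambda_jy}\not\equiv0$ be real, with distinct $\lambda_j\ne0$ and summable $b_j\ge0$. Then $p=P'$ satisfies \eqref{criterion} for some $m$ if and only if \eqref{freq} holds.
\item Let $\xi\in\RR^d$ have rationally independent entries. Then $p(y)=g(\xi y)$ satisfies \eqref{criterion} for some $m$, for every real $g\in C^\infty(\RR^d/\ZZ^d)$ of mean zero, if and only if $\xi$ is Diophantine, that is, $|n\cdot\xi|\ge c|n|^{-\nu}$ on $\ZZ^d\setminus\{0\}$ for some $c,\nu>0$.
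\end{enumerate}
\end{Corollary}

Under the hypotheses of \cite[Theorem 3.3]{DVW}, the first sum in \eqref{freq} converges and $\Omega$ vanishes near $0$. Hence part (2) and Theorem~\ref{thm:main} contain that theorem.

\begin{proof}
(1) A periodic function $g$ of mean zero has a periodic primitive bounded by $|g|_{L^1_\ul}$. By \eqref{Afacts}, $|\A g|_{L^\infty}\le2\eps|g|_{L^1_\ul}$, and $\A g$ is again periodic with mean zero. Apply this twice to $\partial_x^lQ$ and once to $\partial_x^l(Q^2-\Lambda)$.

(2) Take $Q=\sum q_je^{2\pi i\lambda_jy}/(2\pi i\lambda_j)$. Then $\Lambda$ is the diagonal part of the double series for $Q^2=Q\overline Q$. Since $\A$ multiplies $e^{2\pi i\lambda y}$ by $(1-2\pi i\lambda/\eps)^{-1}$, \eqref{norms} gives
\[
\E(\eps)\le\eps^3+\eps\sum_jb_j\min(1,\eps/|\lambda_j|)^2+C\eps^2\sum_{n\ge0}8^{-n}\,\Omega(2^n\eps).
\]
This is $\O(\eps^3)$ under \eqref{freq}. The $o(\eps^2)$ statement follows by dominated convergence, because $\Omega$ is bounded and tends to $0$ at $0$.

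(3) Sufficiency follows from (2) and Theorem~\ref{thm:iff}. Conversely, assume (ii) with $\tau=3$. Taking means shows that the constant added to $P$ is zero and that $m=\sum b_j^2$. We have
\[
\Big|\int\psi(x)h(x/\eps)\,dx\Big|\le C_\psi|\A^nh|_{L^\infty}
\]
for bounded $h$ and integrable $\psi$ such that $(1+\partial_x)^n\psi$ is a finite measure. The choice $\psi=e^{-|x|}$, $h=P$, $n=2$ gives $\sum b_j/(\eps^2+4\pi^2\lambda_j^2)\le C$ for all small $\eps$. The choice $\psi=e^{-\pi x^2}$, $h=P^2-m$, $n=3$ gives $\sum_{j\ne l}b_jb_le^{-\pi(\lambda_j-\lambda_l)^2/\eps^2}\le C\eps$. These bounds imply \eqref{freq}.

(4) If $\xi$ is Diophantine, the $b_j$ decay faster than any power. Then $\sum b_j/\lambda_j^2$ and $\sum_{j\ne l}b_jb_l/|\lambda_j-\lambda_l|$ converge, and \eqref{freq} holds. For the converse, suppose that $p$ and $P$ are bounded and that $\widehat p(\lambda)=\lim_{T\to\infty} T^{-1}\int_0^Tp\,e^{-2\pi i\lambda y}dy$ exists. The corresponding coefficient of $\M p$ is $(1-2\pi i\lambda/\eps)^{-3}\widehat p(\lambda)$. By Theorem~\ref{thm:exact},
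\begin{equation}\label{bohr}
\Err_*(\eps)\ge c\,|\widehat p(\lambda)|\qquad\text{for }|\lambda|\le\eps\le1/\br k .
\end{equation}
If $\xi$ is not Diophantine, choose distinct $n_j$ with $0<\lambda_j=n_j\cdot\xi\le(2|n_j|)^{-j}$. The function $g(\theta)=\sum\lambda_j^2\sin(2\pi n_j\cdot\theta)$ is smooth, and \eqref{bohr} gives $\Err_*(\lambda_j)\ge c\lambda_j^2$ for large $j$.
\end{proof}

\subsection{Results for mean-zero potentials: $\qav\equiv0$}

The next statement extends \cite[Corollaries 3.6, 3.7 and 4.4]{DVW}. By Corollary~\ref{cor:ap}, it needs no separation between the frequencies.

\begin{Corollary}[Scaled limit and edge bifurcation]
Assume Hypotheses {\bf(V)} with $\qav\equiv0$, $\E(\eps)=o(\eps^2)$ and $L=\frac12\int\Lambda>0$. For small $\eps$, $t^{q_\eps}$ has exactly one pole $k_\eps$ with $\Im k_\eps>0$. It satisfies $k_\eps=i\eps^2L+\O(\E(\eps))$, and $k_\eps^2$ is an eigenvalue of $-\partial_x^2+q_\eps$. Moreover
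\[
t^{q_\eps}(\eps^2\kappa)\to\frac{\kappa}{\kappa-iL}\quad(\Im\kappa\ge0,\ \kappa\ne iL),\qquad
\sup_{k\in\RR}\big|t^{q_\eps}(k)-t^{-\eps^2\Lambda}(k)\big|\le C\eps^{-2}\E(\eps).
\]
\end{Corollary}

\begin{proof}
By Lemma~\ref{lem:jost}(1) and \eqref{mainest}, for both potentials $k/t(k)-(k-i\eps^2L)$ is $\O(\E)$ if $|k|\le1$, and $\O(|k|\E/\eps)$ if $|k|\ge1$. This gives the scaled limit. It also confines the zeros of $k/t^{q_\eps}$ to a disc $|k-i\eps^2L|\le C\E$, where Rouch\'e's theorem gives exactly one. At this zero the Jost solutions are proportional, and so decay at both ends. For real $k$, both functions $k/t(k)$ have modulus at least $c(|k|+\eps^2)$. Hence the transmission coefficients differ by at most $C|k||\Delta_\eps(k)|/(|k|+\eps^2)^2\le C\eps^{-2}\E$.
\end{proof}

\subsection{Two aperiodic examples: Thue--Morse and Fibonacci}

Consider layered media, $p(y)=s_n$ on $[n,n+1)$. The Thue--Morse sequence is given by $s_0=1$ and $s_{2n}=s_n$, $s_{2n+1}=-s_n$, $s_{-n-1}=s_n$ for $n\ge0$. Its diffraction is singular continuous, so no expansion like \eqref{DVWhyp} is available. The mean-zero Fibonacci sequence is $s_n=\{n\vartheta\}-\{(n+1)\vartheta\}$, where $\vartheta=(\sqrt5-1)/2$ and $\{\cdot\}$ is the fractional part.

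\begin{Corollary}
The Thue--Morse medium satisfies \eqref{criterion} with $m=1/3$. For the Fibonacci medium, $\Err_*(\eps)\ge c\,\eps^2$ for all small $\eps$.
\end{Corollary}

\begin{proof}
In the first case, on each interval $[8n,8n+8)$ the function $p$ takes the successive values $\pm(1,-1,-1,1,-1,1,1,-1)$. This block is obtained from $\mathbf 1_{[0,1)}$ by taking differences of steps $1$, $2$ and $4$. So its moments of order $0,1,2$ vanish, and it has a third primitive supported in the same interval. Thus $p=Z'''$ with $Z$ bounded. Also $|Z''(y)|=\operatorname{dist}(y,2\ZZ)$, so $(Z'')^2-1/3$ has a bounded primitive, and \eqref{Afacts} gives \eqref{criterion}.

In the second case $P(n)=-\{n\vartheta\}$, so $P$ is bounded. Let $\lambda\equiv j\vartheta$ modulo $1$, with $j\ge1$. By equidistribution, the mean of $\{n\vartheta\}e^{-2\pi i\lambda n}$ is $\int_0^1se^{-2\pi ijs}ds=i/(2\pi j)$. Therefore
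\[
|\widehat p(\lambda)|=\frac{\sin^2\pi\lambda}{\pi^2j|\lambda|}.
\]
If $j$ is the $l$-th Fibonacci number, we may take $|\lambda|=\vartheta^l\asymp1/j$, and then $|\widehat p(\lambda)|\asymp\lambda^2$. Choose $l$ with $\vartheta\eps<\vartheta^l\le\eps$ and apply \eqref{bohr}.
\end{proof}

\section{Lower bounds; proofs of Theorems~\ref{thm:exact} and~\ref{thm:iff}}\label{sec:lower}

We first identify $|\M h|_{L^\infty}$ as a dual norm. Write $h_\eps(x)=h(x/\eps+y_0)$.

\begin{Lemma}\label{lem:dual}
Fix $\qav$ and $k$. Let $h$ be a function in $L^1_\ul$ or the derivative of one. For $n=1$ and for $n=2$,
\[
\sup_{\phi\in\Phi,\ y_0\in\RR}\Big|\int\phi^nF\,h_\eps\,dx\Big|\asymp|\M h|_{L^\infty},
\]
with constants independent of $h$ and $\eps$.
\end{Lemma}

\begin{proof}
Call the supremum $\Sigma$. We have $h_\eps=(1-\partial_x)^3(\M h)_\eps$, and $\phi^nF$ is bounded in $W^{3,1}$ by \eqref{Fbounds}. Hence $\Sigma\le C|\M h|_{L^\infty}$.

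The function $F$ is a product of two non-trivial solutions, so it has no zero on some compact interval $I\subset(-1,1)$ of positive length. Fix a real $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $I$. For real $\phi\in C_c^\infty(-1,1)$,
\[
\Big|\int\phi\chi F h_\eps\Big|\le C\Sigma|\phi|_{W^{3,1}} .
\]
For $n=1$ this is homogeneity. For $n=2$, normalize $\phi$ and use $4\phi\chi=(\phi+\chi)^2-(\phi-\chi)^2$. By linearity and density the bound extends to complex $\phi\in W^{3,1}$ supported in $I$. Taking $\phi=\psi/F$, we get
\begin{equation}\label{dual}
\Big|\int\psi h_\eps\Big|\le C\Sigma|\psi|_{W^{3,1}}
\end{equation}
for $\psi$ supported in $I$. Since $y_0$ is arbitrary, $I$ may be replaced by any translate. A partition of unity then gives \eqref{dual} for all $\psi\in W^{3,1}(\RR)$. For $g\in L^1$ take $\psi=(1+\partial_x)^{-3}g$, so that $|\psi|_{W^{3,1}}\le C|g|_{L^1}$. Then \eqref{dual} reads $|\int g\,(\M h)_\eps|\le C\Sigma|g|_{L^1}$, which is the reverse inequality.
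\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $e_1=|\M p|_{L^\infty}$. Choose a test function $g$ with $\int pg=1$. Then
\[
1=\int(\M p)\,(1+\eps^{-1}\partial_y)^3g\le C\eps^{-3}e_1,
\]
so $e_1\ge c\eps^3$.

{\it Upper bounds.} Let $\widetilde P=P-\M P$. It is bounded in $L^2_\ul$ uniformly in $\eps$, and $p=\widetilde P'+\M p$. By Lemma~\ref{lem:jost}(1), removing $\phi\,(\M p)_\eps$ from the potential changes $d(\phi,y_0)$ by $\O(e_1)$. What remains corresponds to $Q=\phi(x)\widetilde P(y+y_0)$. Proposition~\ref{prop:key} applies to this $\eps$-dependent $Q$, since its constant depends only on $\alpha$ and $M$. By \eqref{Afacts},
\[
\eps\A^2\widetilde P=\eps(1+\A+\A^2)\A^2(1-\A)P=-(1+\A+\A^2)\M p ,
\]
so $\eta\le Ce_1$. Thus, uniformly in $\phi\in\Phi$ and $y_0$,
\begin{equation}\label{expand}
d(\phi,y_0)-\frac{k}{t^{\qav-\eps^2m\phi^2}(k)}=-\frac{i\eps^2}{2}\int\phi^2F\,(\widetilde P^2-m)_\eps\,dx+\O(e_1).
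\end{equation}
Lemma~\ref{lem:dual} gives the upper bound for $\Err_m$. The choice $m=\mathcal V_\eps(0)$ gives the one for $\Err_*$.

{\it Lower bounds.} Fix $\phi\in\Phi$ and $y_0,y_1\in\RR$, and put $\zeta(s)=d(s\phi,y_0)-d(s\phi,y_0+y_1)$. Use \eqref{tdef} with $u=s\eps\phi P_\eps$ and $r=\qav-s\eps\phi'P_\eps$. By Lemma~\ref{lem:jost}, $\zeta$ extends to an entire function of $s$, bounded by $C$ for $|s|\le1/\eps$, and
\[
\zeta'(0)=\frac i2\int\phi F h_\eps,\qquad h=p-p(\cdot+y_1).
\]
For $0<s\le1/2$, Cauchy's estimates give $|\zeta(s)-\zeta(-s)-2s\zeta'(0)|\le Cs^3\eps^3$. Also $|\zeta(\pm s)|\le2\Err_*$, since $\pm s\phi\in\Phi$. Take the supremum over $\phi,y_0,y_1$ and use Lemma~\ref{lem:dual}:
\[
cs\,\osc\M p\le4\Err_*+Cs^3\eps^3\le4\Err_*+C's^3e_1 .
\]
The continuous function $\M p$ is the derivative of a bounded function, so $\inf|\M p|=0$ and $\osc\M p\ge e_1$. Fixing $s$ small, we obtain
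\begin{equation}\label{first}
\Err_m\ge\Err_*\ge c\,e_1 .
\end{equation}
Next, \eqref{expand} and Lemma~\ref{lem:dual} with $n=2$ give $\eps^2|\mathcal V_\eps-m|_{L^\infty}\le C(\Err_m+e_1)$. Subtracting \eqref{expand} at the shifts $y_0$ and $y_0+y_1$ gives, in the same way, $\eps^2\osc\mathcal V_\eps\le C(\Err_*+e_1)$. Together with \eqref{first}, these prove \eqref{exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
For $Q=\phi(x)P(y+y_0)$ and $\Lambda=m\phi^2$, \eqref{norms} gives
\[
\E(\eps)\le\eps^3+\eps\|\phi\|\,|\A^2P|_{L^\infty}+C\eps^2\|\phi\|^2|\M(P^2)-m|_{L^\infty}.
\]
So (ii) implies (iii) by Theorem~\ref{thm:main}. Clearly (iii) implies (i). We now assume (i) and prove (ii). The argument is the same for $\tau=2$ with $o$ in place of $\O$.

{\it Step 1: a priori bounds.} Let $R_0=(-\partial_x^2+\kappa^2)^{-1}$ and $T_V=R_0^{1/2}VR_0^{1/2}$. We use two known facts. For real $V\in H^{-1}$, the operator $T_V$ is self-adjoint and $\|T_V\|_{\rm HS}\asymp|V|_{H^{-1}}$ \cite[Proposition 2.1]{KVZ}. For $V\in C_c^\infty$, one has the Jost--Pais formula (\cite{JP}; see \cite[\S1]{KVZ})
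\[
\frac1{t^V(i\kappa)}=\det(1+T_V)=\exp\Big(\frac1{2\kappa}\int V\Big)\,{\det}_2(1+T_V).
\]
By mollification and Lemma~\ref{lem:jost}(1), the outer members also agree for compactly supported $V\in H^{-1}$.

Let $V=\phi\,p_\eps$ with $\phi\in\Phi$. By (i), $1/t^{sV}(i\kappa)=1+\O(\eps^2)$, uniformly in $\phi$, $y_0$ and $s\in[-1,1]$. So for $\eps\le\eps_1$, with $\eps_1$ small, $1+sT_V$ is invertible for all these $s$. The eigenvalues $\nu_n$ of $T_V$ therefore lie in $(-1,1)$, and
\[
\exp\big(-\|T_V\|^2_{\rm HS}\big)\ge\prod_n(1-\nu_n^2)=\frac1{t^V(i\kappa)\,t^{-V}(i\kappa)}=1+\O(\eps^2).
\]
It follows that $\|T_V\|_{\rm HS}=\O(\eps)$, and then that ${\det}_2(1+T_V)=1+\O(\eps^2)$. Hence
\begin{equation}\label{apriori}
|\phi\,p_\eps|_{H^{-1}}\le C\eps,\qquad\Big|\int\phi\,p_\eps\Big|\le C\eps^2\qquad(\phi\in\Phi,\ y_0\in\RR,\ \eps\le\eps_1).
\end{equation}

{\it Step 2: $P\in L^2_\ul$.} Fix a real $g\in C_c^\infty(-\frac12,\frac12)$ with $\int g=1$, and let $\Pi(y,\eps)=\int g(x)P(y+x/\eps)\,dx$. The second bound in \eqref{apriori}, applied to multiples of $g$ and of $xg$, gives $|\partial_y\Pi|\le C\eps^2$ and $|\partial_\eps\Pi|\le C$. Thus
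\[
|\Pi(y,\eps_1)-\Pi(0,\eps_1)|\le C\eps_1+C\eps^2|y|\qquad\text{for every }\eps\le\eps_1,
\]
and so $\Pi(\cdot,\eps_1)$ is bounded. Now use the first bound in \eqref{apriori} with $\eps=\eps_1$ and $\phi$ equal to a non-zero constant on $[-\frac12,\frac12]$. It gives $|P-c_y|_{L^2(I_y)}\le C$ for some constant $c_y$, where $I_y$ is the interval of length $1/\eps_1$ centered at $y$. This implies $|c_y-\Pi(y,\eps_1)|\le C$. So the $c_y$ are bounded, and $P\in L^2_\ul$.

{\it Step 3: the rates.} Theorem~\ref{thm:exact} now gives $|\M p|_{L^\infty}=\O(\eps^\tau)$ and $|\mathcal V_\eps-m|_{L^\infty}=\O(\eps^{\tau-2})$. Differentiating $\A=\eps(\eps-\partial_y)^{-1}$, we find
\[
\partial_\eps(\A^2P)=-2\eps^{-2}\M p .
\]
Hence $\A^2P$ converges uniformly as $\eps\to0$, with error $\O(\eps^{\tau-1})$. The limit is constant, since $|\partial_y\A^2P|_{L^\infty}\le C\eps$. Subtract it from $P$. Then $|\M P|_{L^\infty}\le|\A^2P|_{L^\infty}=\O(\eps^{\tau-1})$, and so $|\mathcal V_\eps-\M(P^2)|_{L^\infty}=\O(\eps^{\tau-1})$. This proves (ii).

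{\it Step 4: the case $\tau=3$.} Assume \eqref{criterion} and take $P=Z''$. Since $\M$ has a positive kernel, $P\in L^2_\ul$. Moreover $\A^2P=\eps^2(\A-1)^2Z=\O(\eps^2)$, so (ii) holds. Conversely, under (ii) the functions $Z_\eps=\eps^{-2}\A^2P$ are bounded uniformly and solve $(\eps-\partial_y)^2Z_\eps=P$. A weak-$*$ limit point $Z$ satisfies $Z''=P$, which gives \eqref{criterion}.
\end{proof}

\section{Optimality of the regularity, the decay and the growth in $k$}\label{sec:sharp}

The simplest microstructure suffices here. Take $\alpha=0$, $\qav\equiv0$ and $\omega=2\pi/\eps$, and compare $V=2\phi(x)\cos\omega x$ with its effective potential $-2\phi^2/\omega^2$. Let $S_\beta$ be the set of real $\phi\in C_c^\infty(\RR)$ with $|\phi^{(l)}|\le\br{x}^{-\beta-l}$ for $l\le3$. For $\beta>1$, Corollary~\ref{cor:ap}(1) gives \eqref{mainest} with $\E=\O(\eps^3)$, uniformly on $S_\beta$.

\begin{Proposition}
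\begin{enumerate}[(1)]
\item Let $0<s<3$ and fix $k$. There is a family of envelopes, bounded in $C^s$ and with a common compact support, for which $|\Delta_\eps(k)|\ge c\eps^s$ for small $\eps$.
\item If $\phi\in C_c^\infty$ and $\int\phi\ne0$, then $|\Delta_\eps(k)|\ge c\,k^2\eps^3$ at $k=\pi/\eps$, for small $\eps$.
\item For each fixed $\eps$, one has $\sup_{\phi\in S_1}|\Delta_\eps(\pi/\eps)|=\infty$.
\item For each fixed $\eps$ and each $\beta<1$, one has $\sup_{\phi\in S_\beta}|\Delta_\eps(0)|=\infty$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Take $\phi=\omega^{-s}\chi(x)\cos\omega x$ with $\chi\in C_c^\infty$ and $\int\chi=1$. Lemma~\ref{lem:jost}(1) gives $\Delta_\eps(k)=\frac i2\omega^{-s}(1+o(1))$.

(2) At $k=\omega/2$ write $(f_+,f_+')=\mathsf ae^{ikx}(1,ik)+\mathsf be^{-ikx}(1,-ik)$. Then
\begin{equation}\label{ab}
\mathsf a'=\frac{V}{i\omega}(\mathsf a+\mathsf be^{-i\omega x}),\qquad
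\mathsf b'=-\frac{V}{i\omega}(\mathsf ae^{i\omega x}+\mathsf b).
\end{equation}
Here $(\mathsf a,\mathsf b)=(1,0)$ at $+\infty$, $\mathsf a(-\infty)=1/t^V$, and $|\mathsf a|^2-|\mathsf b|^2=1$. One iteration gives $\mathsf b(-\infty)=(i\omega)^{-1}\int\phi+\O(\eps^2)$, so $|1/t^V|\ge1+c\eps^2$. For the effective potential, $1/t=1+\O(\eps^3)$. Hence $|\Delta_\eps(k)|\ge c\eps$.

For (3) and (4) we use a consequence of the Arzel\`a--Ascoli theorem. If the coefficients of linear systems on a compact interval converge weak-$*$ in $L^\infty$, then their fundamental matrices converge uniformly. Let $\psi\in C_c^\infty(0,\infty)$ be real, put $X=x/R$, and let $R\to\infty$ with $\eps$ fixed. A dot denotes $d/dX$.

(3) This is the resonance of von Neumann and Wigner \cite{NW}. Take $\phi=R^{-1}\psi(X)$. In the variable $X$, \eqref{ab} converges to $\dot{\mathsf a}=\psi\mathsf b/(i\omega)$, $\dot{\mathsf b}=-\psi\mathsf a/(i\omega)$. So $1/t^V\to\cosh(\omega^{-1}\int\psi)$. The effective potential tends to $0$ in $L^1$, and its transmission coefficient tends to $1$. Choose $\psi=cX^{-1}\chi(n^{-1}\log X)$, with $\chi$ as in (1) and $c$ small independently of $n\ge1$. Then $\phi\in S_1$ for large $R$, and $\int\psi=cn$ is arbitrarily large.

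(4) Choose $\phi_0\in S_\beta$ for which $\Delta_\eps(0)\ne0$. A small multiple of any test function not orthogonal to $\cos\omega x$ will do, by Lemma~\ref{lem:jost}(1). Let $\phi=\phi_0+\omega R^{-1}\psi(X)$. As $\beta<1$, this lies in $S_\beta$ for large $R$. At $k=0$, $k/t(k)$ equals $\frac i2f_-'(+\infty)$. On the distant bump the effective equation is $\ddot f=-2\psi^2f$. The true equation is
\[
\ddot f=\big(\dot U-2\dot\psi\sin\omega RX\big)f,\qquad U=2\psi\sin\omega RX,
\]
and in the unknowns $(f,\dot f-Uf)$ it converges to the effective one. Between the two bumps, $f_-/R\to c_1X$, where $c_1$ is the slope of $f_-$ after the first bump. So in the limit both final slopes, and hence $\Delta_\eps(0)$, are multiplied by the same factor. This factor is the final slope of the solution of $\ddot f=-2\psi^2f$ which equals $X$ near $0$. It tends to $1-n$ as $2\psi^2$ concentrates to a mass $n$ at $X=1$, and $n$ is arbitrary.
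\end{proof}

\section{The effective potential; proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section all constants depend only on $\alpha$ and $M$. Recall that $\eta=\eps^3+\eps\|\A^2Q\|_\infty$, and put $\delta=\sqrt{\eps\eta}$. By \eqref{Afacts}, $\eps^3\le\eta\le C\eps$. Therefore
\begin{equation}\label{sizes}
\eta+\eps^2\le C\delta,\qquad \delta\le C\eps,\qquad \eps\delta\le\eta .
\end{equation}

\subsection{Approximate primitives of $q_\eps$}

The potential $q_\eps$ need not have three small localized primitives. The average $\A$ provides a substitute, with errors of size $\eta$.

\begin{Lemma}\label{lem:prim}
There are real functions $u,w,z_0,\dots,z_3$ such that
\begin{equation}\label{prim}
q_\eps=u'+z_0,\qquad u=w'+z_1,\qquad w=z_3'+z_2,
\end{equation}
and
\begin{gather}
|z_3|_{L^\infty}+\int\varrho\big(\br{x}|z_0|+|z_1|+|z_2|+|z_3|\big)\le C\eta,\qquad
|w|_{L^\infty}+\int\varrho|w|\le C\delta,\label{zw}\\
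\int\varrho|u|\le C\eps,\qquad\int\varrho\br{x}u^2\le C\eps^2,\qquad
\int\varrho\br{x}\,\big|u^2-\eps^2(Q^2)^\sharp\big|\le C\eta .\label{ubounds}
\end{gather}
\end{Lemma}

\begin{proof}
Let $K=\eps\A Q$ and $H=\eps\A^2Q$. Then $\|H\|_\infty\le\eta$. We bound $K$ by interpolation. For $1\le n\le1/\eps$ we have
\[
\A=\frac1n\mathcal A_{n\eps}+(n-1)\Big(1-\frac{n-1}{n}\mathcal A_{n\eps}\Big)\A^2,
\]
as one checks from $\mathcal A_{n\eps}=n(n-\eps^{-1}\partial_y)^{-1}$. By \eqref{Afacts}, $\|K\|_\infty\le2M\eps/n+2n\eta$. The choice $n=\max(1,\sqrt{\eps/\eta})$ is allowed because $\eta\ge\eps^3$, and gives
\begin{equation}\label{Kbound}
\|K\|_\infty\le C\delta .
\end{equation}
Denote $x$-derivatives by subscripts, and define
\begin{align*}
u&=\eps Q^\sharp+v,\qquad v=(K_x+H_x+H_{xx})^\sharp, & w&=-(K+H+2H_x)^\sharp,\\
z_0&=-(H_x+2H_{xx}+H_{xxx})^\sharp, & z_1&=(H+4H_x+3H_{xx})^\sharp,\\
z_2&=-(2H+3H_x)^\sharp, & z_3&=H^\sharp .
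\end{align*}
Since $\eps^{-1}\partial_yH=H-K$ and $\eps^{-1}\partial_yK=K-\eps Q$, the chain rule \eqref{chain} gives
\[
z_3'=(H_x+H-K)^\sharp,\qquad w'=(\eps Q+K_x-H-3H_x-2H_{xx})^\sharp,\qquad v'=-\eps(Q_x)^\sharp-z_0 .
\]
These are the identities \eqref{prim}.

The functions $H$, $K$ and their $x$-derivatives are continuous in $y$, so their traces are bounded pointwise by their suprema in $y$. Together with \eqref{norms} and \eqref{Kbound}, this gives \eqref{zw}. The weight $\br x$ is available for $z_0$ because each of its terms contains an $x$-derivative. In the same way,
\[
\sup_x\br{x}|v|+\int\varrho|v|\le C\delta .
\]
By \eqref{norms} and \eqref{trace}, $\int\varrho|Q^\sharp|+\int\varrho\br{x}(Q^2)^\sharp\le C$. Hence
\[
\int\varrho\br{x}\big|u^2-\eps^2(Q^2)^\sharp\big|\le\sup_x\big(\br{x}|v|\big)\int\varrho\big(2\eps|Q^\sharp|+|v|\big)\le C\eps\delta .
\]
By \eqref{sizes}, this is at most $C\min(\eta,\eps^2)$, and \eqref{ubounds} follows.
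\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Use the splitting $V_\eps=u'+(\qav+z_0)$ and the gauge $w$. By Lemma~\ref{lem:gauge}, $k/t^{V_\eps}(k)=D[B_0+B]$, where $B_0=[0,0,\qav]$ and $B=[a,b,c]$ with
\[
a=z_1,\qquad b=e^{-2w}-1,\qquad c=(e^{2w}-1)(\qav-k^2)+e^{2w}(z_0-u^2).
\]
We have $\mu\le\br x$, $1/\mu\le\br k$ and $\mu|k|^2\le|k|$. So Lemma~\ref{lem:prim} and \eqref{sizes} give $N(B)\le C\br{k}\delta$. As $|k|\le1/\eps$, this is bounded, and \eqref{taylor} applies. Its remainder is at most
\[
C\br{k}^3\delta^2=C\br{k}^3\eps\eta\le C\br{k}^2\eta .
\]
The linear term in \eqref{taylor} is $\frac i2(I_1+I_2+I_3)$, where
\begin{gather*}
I_1=\int\big(e^{2w}z_0F-z_1F'\big),\qquad I_2=-\int e^{2w}u^2F,\\
I_3=\int\big((e^{2w}-1)(\qav-k^2)F-(e^{-2w}-1)G\big).
\end{gather*}
We estimate these by \eqref{Fbounds} and Lemma~\ref{lem:prim}. First, $|I_1|\le C\eta$. Second,
\[
I_2=-\eps^2\int(Q^2)^\sharp F+\O(\eta+\delta\eps^2),\qquad \delta\eps^2\le\eta .
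\]
In $I_3$, the terms linear in $w$ add up to $wF''$, and the rest is $\O(\br{k}^2\delta^2)$. One integration by parts gives
\[
\int wF''=\int z_2F''-\int z_3F'''=\O(\br{k}^2\eta).
\]
There are no boundary terms, since $z_3F''$ and its derivative are integrable. We have shown that
\[
\frac{k}{t^{V_\eps}(k)}=D[B_0]-\frac{i\eps^2}{2}\int(Q^2)^\sharp F+\O(\br{k}^2\eta).
\]
On the other hand, \eqref{taylor} with $B=[0,0,-\eps^2\Lambda]$ gives
\[
\frac{k}{t^{\qav-\eps^2\Lambda}(k)}=D[B_0]-\frac{i\eps^2}{2}\int\Lambda F+\O(\br{k}\eps^4).
\]
Subtracting, we obtain \eqref{key}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose first that $|k|\le1/\eps$. Let $S=\M(Q^2)-\Lambda$, so that $Q^2-\Lambda=(1-\eps^{-1}\partial_y)^3S$. By \eqref{chain}, for compactly supported $\psi$,
\[
\int\big((1-\eps^{-1}\partial_y)h\big)^\sharp\psi=\int\big((1+\partial_x)h\big)^\sharp\psi+\int h^\sharp\psi' .
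\]
Apply this three times, starting from $\psi=\chi(x/R)F$ with $\chi$ a cutoff, and let $R\to\infty$. This gives
\[
\int(Q^2-\Lambda)^\sharp F=\sum_{l=0}^3\binom3l\int\big((1+\partial_x)^{3-l}S\big)^\sharp F^{(l)} .
\]
By \eqref{Fbounds} and \eqref{norms}, the integrals on the right converge absolutely, which justifies the limit, and are bounded by $C\br{k}^2\|S\|_\infty^*$. Together with \eqref{key}, this proves \eqref{mainest}.

Suppose now that $|k|\ge1/\eps$, so that $\mu=1/|k|\le\eps$. Here we do not use the gauge $w$. The two potentials correspond to the matrices $[u,0,\qav+z_0-u^2]$ and $[0,0,\qav-\eps^2\Lambda]$. By Lemma~\ref{lem:prim}, both satisfy $N\le C\eps$. Lemma~\ref{lem:jost}(1) then gives
\[
|\Delta_\eps(k)|\le\frac12\Big|\int(z_0-u^2+\eps^2\Lambda)\Big|+C|k|\eps^2\le C\big(\eta+|k|\eps^2\big)\le C\frac{|k|}{\eps}\,\E(\eps).
\]
This is \eqref{mainest} in the remaining range.\qed

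\appendix
\section{Estimates on the Jost solutions}\label{sec:app}

Write $Y_\pm=e^{\pm ikx}J_\pm$ and $v_\pm=(1,\pm ik)^T$. We define $J_+$ by iterating the Volterra equation
\[
J_+(x)=v_+-\int_x^\infty\mathsf T(y-x)B(y)J_+(y)\,dy,\qquad
\mathsf T(s)=e^{iks}\begin{pmatrix}\cos ks&-k^{-1}\sin ks\\k\sin ks&\cos ks\end{pmatrix},
\]
and $J_-$ symmetrically from $-\infty$. Introduce
\[
|z|_x=|z_1|+\mu(x)|z_2|\quad(z\in\CC^2),\qquad
\theta(x)=\begin{cases}1,&x\ge0,\\ \varrho(x)\mu(x)/\mu(0),&x\le0.\end{cases}
\]
Let $n_B$ be the integrand in the definition of $N(B)$. Then $\varrho(y)|B(y)z|_y\le n_B(y)|z|_y$.

For $s=y-x\ge0$, the diagonal entries of $e^{-2\alpha s}\mathsf T(s)$ are bounded by $1$. The lower left entry is bounded by $|k|\le1/\mu(x)$, and the upper right entry by $\min(s,1/|k|)\le\mu(x)+\mu(y)$. Therefore
\[
|\mathsf T(y-x)z|_x\le3e^{2\alpha(y-x)}\max\Big(1,\frac{\mu(x)}{\mu(y)}\Big)|z|_y\le3\varrho(y)\frac{\theta(x)}{\theta(y)}|z|_y .
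\]
The last inequality is checked separately for $0\le x\le y$, for $x\le0\le y$ and for $x\le y\le0$. Since $|v_+|_x\le2$, induction shows that the term of degree $n$ in the series for $J_+$ satisfies
\begin{equation}\label{iter}
|J_+^{(n)}(x)|_x\le\frac{2\theta(x)}{n!}\Big(3\int_x^\infty n_B\Big)^n .
\end{equation}
The symmetric bound holds for $J_-$, with $\theta(-x)$ in place of $\theta(x)$. So the series converge and depend continuously on $B$. For the potentials of Hypotheses {\bf(V)} the convergence is locally uniform in $k$, so $k/t^V(k)$ is analytic for $\Im k>-\alpha$. We note that
\begin{equation}\label{theta}
\theta(x)\le\theta(x)\theta(-x)=\varrho(x)\frac{\mu(x)}{\mu(0)},\qquad \mu(0)\le\mu(x)\le\br{x}\mu(0),\qquad\frac1{\mu(0)}\le\br k .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:jost}]
For any $B_0$ and $B$ of finite norm $N$,
\begin{equation}\label{wronsk}
D[B_0+B]-D[B_0]=-\frac i2\int\det\big(BJ_+[B_0+B],\,J_-[B_0]\big)\,dx .
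\end{equation}
Indeed, the matrices are trace-free, so the integrand is the derivative of $\det(Y_+[B_0+B],Y_-[B_0])$. If $B$ has compact support, this determinant equals $-2iD[B_0]$ near $+\infty$ and $-2iD[B_0+B]$ near $-\infty$. The general case follows by density, using \eqref{iter}, \eqref{theta} and $|\det(z,z')|\le|z|_x|z'|_x/\mu(x)$.

(1) Take $B_0=0$ in \eqref{wronsk}. Then $D_n=-\frac i2\int\det(BJ_+^{(n-1)},v_-)$, which gives the formula for $D_1$. Since $|\det(z,v_-)|\le|z|_x/\mu(x)$, \eqref{iter} and \eqref{theta} give
\[
|D_n|\le\frac1{\mu(0)}\int\frac{n_B(x)}{(n-1)!}\Big(3\int_x^\infty n_B\Big)^{n-1}dx\le\br{k}\frac{(3N(B))^n}{n!}.
\]

(2) The entire function $s\mapsto D[B_0+sB]$ is bounded by $C\br k$ for $|s|\le2R/N(B)$. By \eqref{wronsk}, its derivative at $0$ is $\frac i2\int(cF-aF'-bG)$. Cauchy's estimates give \eqref{taylor}.

(3) Here $N(B_0)\le M\mu(0)$. So \eqref{iter} gives
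\[
|J_\pm|_x\le C\theta(\pm x),\qquad|J_\pm-v_\pm|_x\le C\mu(0)\theta(\pm x).
\]
By \eqref{theta}, $|F|\le C\varrho\mu(x)/\mu(0)$ and $|G|\le C\varrho/(\mu(x)\mu(0))$. The bounds for $F$, $G$ and $(\qav-k^2)F$ follow, since $\br{x}|\qav|\le M$ and $|k|\mu\le1$. The expression $F'=J_{+,1}J_{-,2}+J_{+,2}J_{-,1}$ vanishes when $J_\pm=v_\pm$. Hence $|F'|\le C\mu(0)\theta(x)\theta(-x)/\mu(x)=C\varrho$. Finally, the equation for $f_\pm$ gives the formula for $F''$, and also $F'''=4(\qav-k^2)F'+2\qav'F$, which yields the last bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauge}]
Let $\mathsf S(x)$ be an absolutely continuous matrix of determinant one, equal to the identity for large $|x|$. The change of unknown $Y\mapsto\mathsf SY$ maps Jost solutions to Jost solutions, and so preserves $D$. This proves the first claim when the difference $v$ of the two functions $u$ has compact support, with $\mathsf S$ lower triangular. It proves the second claim when $w$ has compact support, with $\mathsf S=\operatorname{diag}(e^{-w},e^{w})$.

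In general, replace $v$ or $w$ by its product with a cutoff $\chi_R=\chi(\cdot/R)$, where $\chi=1$ on $[-1,1]$. We have $\varrho(|v|+\mu|v|^2+\mu|v'|)\in L^1$ and $\mu|\chi_R'|\le C\mathbf 1_{|x|\ge R}$. By dominated convergence, the resulting matrices converge in the norm $N$ as $R\to\infty$, and Lemma~\ref{lem:jost}(1) completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BaG} M. Baake and U. Grimm, Scaling of diffraction intensities near the origin: some rigorous results, arXiv:1905.04177.
\bibitem{Bo} D. I. Borisov, Homogenization for operators with arbitrary perturbations in coefficients, arXiv:2206.09331.
\bibitem{BG} D. I. Borisov and R. R. Gadyl'shin, On spectrum of a Schr\"odinger operator with a fast oscillating compactly supported potential, arXiv:math-ph/0508013.
\bibitem{Dr1} A. Drouot, Scattering resonances for highly oscillatory potentials, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 51 (2018); arXiv:1509.04198.
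\bibitem{Dr2} A. Drouot, Resonances for random highly oscillatory potentials, arXiv:1703.08140.
\bibitem{DR} V. Duch\^ene and N. Raymond, Spectral asymptotics for the Schr\"odinger operator on the line with spreading and oscillating potentials, arXiv:1609.01990.
\bibitem{DVW} V. Duch\^ene, I. Vuki\'cevi\'c and M. I. Weinstein, Scattering and localization properties of highly oscillatory potentials, {\em Comm. Pure Appl. Math.} 67 (2014); arXiv:1201.3904.
\bibitem{DVW2} V. Duch\^ene, I. Vuki\'cevi\'c and M. I. Weinstein, Oscillatory and localized perturbations of periodic structures and the bifurcation of defect modes, arXiv:1407.8403.
\bibitem{DW} V. Duch\^ene and M. I. Weinstein, Scattering, homogenization and interface effects for oscillatory potentials with strong singularities, arXiv:1010.2694.
\bibitem{FHMP} C. Frayer, R. O. Hryniv, Ya. V. Mykytyuk and P. A. Perry, Inverse scattering for Schr\"odinger operators with Miura potentials, I, arXiv:0910.0636.
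\bibitem{JP} R. Jost and A. Pais, On the scattering of a particle by a static potential, {\em Phys. Rev.} 82 (1951), 840--851.
\bibitem{KVZ} R. Killip, M. Vi\c{s}an and X. Zhang, Low regularity conservation laws for integrable PDE, {\em Geom. Funct. Anal.} 28 (2018); arXiv:1708.05362.
\bibitem{NW} J. von Neumann and E. Wigner, \"Uber merkw\"urdige diskrete Eigenwerte, {\em Phys. Z.} 30 (1929), 465--467.
\bibitem{OSST} E. C. O\u{g}uz, J. E. S. Socolar, P. J. Steinhardt and S. Torquato, Hyperuniformity of quasicrystals, arXiv:1612.01975.
\bibitem{SS} A. M. Savchuk and A. A. Shkalikov, Sturm--Liouville operators with singular potentials, {\em Math. Notes} 66 (1999), 741--753.
\end{thebibliography}

\end{document}
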